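\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\im}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Oc}{\Omega_{\mathrm c}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Mean Field Limits in Strongly Confined Systems:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of von Keler's thesis on $N$ strongly confined bosons in three dimensions. These theorems derive a lower dimensional Hartree equation for interactions with $L^s$ singularities, $s>6/5$, and the one dimensional nonlinear Schr\"odinger (NLS) equation for an interaction of shrinking range. We obtain both from one variance estimate for the mean field in states with a fixed number of excited particles. The rates of convergence are at least those of the thesis, and the NLS theorem extends from scaling parameters $\theta\in(\frac14,\frac13)$ to $\theta\in(\frac14,1)$.
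\end{abstract}

\section{Introduction}

A Bose gas in a thin trap has two small parameters, the inverse particle number $1/N$ and the width $\eps$ of the trap. The first suggests that all particles share one wave function. The second suggests that this wave function is frozen in the transverse ground state $\chi$. The thesis \cite{vK} justifies the resulting approximation
\[
 \psi(t)\approx\big(\Phi(t)\chi\big)^{\otimes N},
\]
where $\Phi$ solves a nonlinear equation in the free directions, and it gives rates of convergence.

The proofs in \cite{vK} split the derivative of a counting functional into three terms and treat each by its own method. They write the interaction as a divergence, solve a Poisson equation, and cut both the potential and the counting weight into pieces. A further term by term analysis controls the kinetic energy. All this is done separately for the Hartree and the NLS scaling. Here we replace these steps by one law of large numbers, Lemma~\ref{lem:lln}, which is proved by expanding a square. The two scalings then differ only in a few one-particle inequalities.

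\subsubsection*{Overview}
Section~\ref{sec:earlier} reviews earlier work and Section~\ref{sec:results} states the results. Section~\ref{sec:sectors} contains the variance estimate and, as a first application, the easy case of $L^2$ singularities. The two main theorems are proved in Section~\ref{sec:proof}. The appendix contains two refinements that are not needed for these proofs.

\section{Overview of Earlier Results}\label{sec:earlier}

Lower dimensional NLS equations were first derived from three dimensional many-body dynamics by Chen and Holmer \cite{CH13,CH17}, using the BBGKY hierarchy and without rates. The thesis \cite{vK} obtained rates with Pickl's counting method \cite{P08,P11}. Von Keler and Teufel \cite{KT} extended this to curved waveguides and $\theta\in(0,\frac13)$. Bo{\ss}mann \cite{B19} reached all $\theta<1$, and $\theta=1$ is treated in \cite{BT,B20}. The proofs in \cite{KT,B19} are the closest to our subject. They keep the term by term analysis and the separate energy estimate. Without confinement, Brennecke and Kroschinsky \cite{BK} have given a short derivation of the Gross--Pitaevskii equation by Fock space methods.

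Several of our ingredients are known. The counting functionals are Pickl's. For singular potentials, the weight $\sqrt{k/N}$ and the control of the kinetic energy of the excited particles by energy conservation are found in Knowles and Pickl \cite{KP}, who also expand the square of a sum to bound the pair creation term. The view of the counting method as a bound on fluctuations of the mean field appears in \cite{PP}, see also \cite{BG}. The decomposition by the number of excitations is standard \cite{LNS}, and Mitrouskas and Pickl \cite{MP} estimate matrix elements between single sectors to study ground states. Weighting the pair creation kernel by the inverse kinetic energy is familiar from Bogoliubov theory \cite{NNS}, and weak variances are familiar from probability in Banach spaces \cite{LT}. The use of the transverse spectral gap follows \cite{vK}.

What is new, as far as we know, is the combination: the interaction is smoothed on a length that depends on the sector, all terms are bounded by one variance estimate, and the same bound yields the energy estimate.

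\section{Mathematical Results}\label{sec:results}

\subsection{Definition of the Model}

Let $\Omega=\R^d\times\Oc\subset\R^3$, where $d\in\{1,2\}$ and $\Oc$ is a bounded smooth domain, and write $r=(x,y)$. Let $E_0<E_1$ be the two lowest eigenvalues of the Dirichlet Laplacian on $\Oc$ and $\chi>0$ its normalised ground state. For $0<\eps\le1$ and $N\ge2$ put
\[
 h_\perp=\eps^{-2}(-\Delta_y-E_0),\qquad h=-\Delta_x+h_\perp,\qquad
 H=\sum_{i=1}^N(h+V^\eps)_i+\frac1N\sum_{i<j}v_{ij}.
\]
Here $V^\eps(t,r)=V(t,x,\eps y)$, $v_{ij}=v(r_i-r_j)$, and $H$ is the form sum on the symmetric functions in $L^2(\Omega^N)$. Compared with \cite{vK} we have subtracted $E_0/\eps^2$ from $h$. This affects neither the counting functionals nor the energy difference below.

Let $\psi$ and $\Phi$ solve
\[
 \im\partial_t\psi=H\psi,\qquad \im\partial_t\Phi=(-\Delta_x+V^0+U)\Phi,\qquad V^0=V(t,x,0),
\]
with normalised data $\psi(0)\in D(H)$ and $\Phi(0)\in H^2(\R^d)$. The interaction $v$ and the mean field $U$ are built from a radial function $w$ in one of two ways.
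\begin{description}
\item[Hartree case.] $V=0$, $v(r)=w(x,\eps y)$ and $U=w^0*|\Phi|^2$, with $w^0$ as in A below.
\item[NLS case.] $d=1$, $\mu=(\eps^2/N)^\theta$, $v(r)=\eps^2\mu^{-3}w(x/\mu,\eps y/\mu)$ and $U=b|\Phi|^2$, where $b=\int w\int\chi^4$.
\end{description}
The function $\ph=\Phi\chi$ solves $\im\partial_t\ph=h^\ph\ph$ with $h^\ph=h+V^0+U$. The energies per particle are
\[
 E^\psi=\tfrac1N\ip{\psi}{H\psi},\qquad E^\ph=\ip{\ph}{(h+V^0+\tfrac12U)\ph}.
\]
Like \cite{vK}, we take the standard well-posedness theory for granted \cite{Caz,RS}: $\psi\in C^1(\R,L^2)$ stays in $D(H)$, $\Phi\in C(\R,H^2)\cap C^1(\R,L^2)$, both stay normalised, and
\begin{equation}\label{eq:Edot}
 \dot E^\psi=\ip{\psi}{\dot V^\eps_1\psi},\qquad \dot E^\ph=\ip{\ph}{\dot V^0\ph}.
\end{equation}

Let $p=|\ph\rangle\langle\ph|$ and $q=1-p$. The operator $\cN=q_1+\dots+q_N$ counts the excited particles. Denote by $\psi_k$ the component of $\psi$ in the \emph{sector} $\cN=k$, and put $n(k)=\sqrt{k/N}$. The counting functionals are
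\[
 \alpha=\sum_{k=0}^N n(k)^2\norm{\psi_k}^2,\qquad
 \beta=\sum_{k=0}^N n(k)\norm{\psi_k}^2,\qquad
 \tilde\beta=\beta+|E^\psi-E^\ph|.
\]
We have $\alpha\le\beta$, and the one-particle density matrix of $\psi$ is within $\sqrt{8\alpha}$ of $p$ in trace norm \cite[Section~2]{KP}.

\subsection{Main Results}

The theorems are numbered as in \cite{vK} and hold for all $t\ge0$. Theorems~\ref{thm:2} and~\ref{thm:3} are the main ones.

\subsubsection*{The Hartree Case}

\begin{description}
\item[A] We have $w=w_s+w_\infty$, and the corresponding parts $v_s$ and $v_\infty$ of $v$ are bounded in $L^s(\tilde\Omega)$ and $L^\infty(\tilde\Omega)$, uniformly in $\eps$, where $\tilde\Omega=\Omega-\Omega$. There are $w^0=w^0_s+w^0_\infty$ with $w_s^0\in L^1(\R^d)$, $w^0_\infty\in L^\infty(\R^d)$, and $f(\eps)\to0$ such that
\[
 \norm{v_s-w^0_s}_{L^1(\tilde\Omega)}\le f(\eps),\qquad \norm{v_\infty-w^0_\infty}_{L^\infty(\tilde\Omega)}\le f(\eps).
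\]
\end{description}
In the next two theorems $C$ depends only on $\Oc$, $s$ and the norms in A.

\begin{thm}\label{thm:1}
Assume {\rm A} with $s=2$, and allow $\chi$ to be any normalised Dirichlet eigenfunction. With $g(t)=\int_0^t(1+\norm{\ph}_\infty^2)\D t'$,
\[
 \alpha(t)\le\alpha(0)\E^{Cg(t)}+\big(f(\eps)+N^{-1}\big)\big(\E^{Cg(t)}-1\big).
\]
\end{thm}

\begin{thm}\label{thm:2}
Assume {\rm A} with $s\in(\frac65,2)$, and let $w\ge0$. With $\eta=\frac{5s-6}{4s}$ and $g(t)=\int_0^t\norm{\Phi}_{H^2}^2\D t'$,
\[
 \beta(t)\le\beta(0)\E^{Cg(t)}+\big((E^\psi-E^\ph)_++f(\eps)+N^{-\eta}\big)\big(\E^{Cg(t)}-1\big).
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item Theorem~\ref{thm:1} is the toy model of \cite{vK}. We do not track the explicit constant given there.
\item Theorem~\ref{thm:2} implies the version in \cite{vK}, which has $g=\int(\norm{\ph}_{H^2}+\norm{\ph}_\infty)^3$. The domain assumption A2$'$ made there is not needed. When it holds, the Hamiltonian is a self-adjoint restriction of the form sum and hence equals it.
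\item In \cite{vK} the energy difference appears without the positive part. It has to be read as above, since for fixed $\psi(0)$ and very large $E^\ph$ the right-hand side would otherwise become negative.
\end{enumerate}
\end{rem}

\subsubsection*{The NLS Case}

\begin{description}
\item[B] The function $w\ge0$ is bounded and compactly supported. The potential $V\in C^2(\R^4)$ is bounded, and $\dot V$ and $\nabla_yV$ are compactly supported.
\end{description}

\begin{thm}\label{thm:3}
Assume {\rm B}. Let $\theta\in(0,1)$ and $\eps=N^{-\nu}$ be such that
\[
 \eta:=\min\Big\{\tfrac14,\ \ 2\nu-1,\ \ 2\theta-2\nu(1-2\theta),\ \ \nu(1-\theta)-\tfrac\theta2\Big\}>0.
\]
With $g(t)=\int_0^t\big(\norm{\Phi}_{H^2}+\norm{\Delta|\ph|^2}\,\norm{\ph}_\infty\big)\D t'$,
\[
 \tilde\beta(t)\le\tilde\beta(0)\E^{Cg(t)}+N^{-\eta}\big(\E^{Cg(t)}-1\big).
\]
Here $C$ depends only on $w$, $\Oc$ and the suprema of $|V|$, $|\dot V|$, $|\nabla_yV|$ and $|\nabla_y\dot V|$.
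\end{thm}

\begin{rem}
\begin{enumerate}
\item We have $\eta>0$ in the whole range of \cite{vK}, which is $\frac14<\theta<\frac13$ and $\frac12<\nu<\frac{\theta}{1-2\theta}$. Our $g$ is at most a constant times the one used there, and the energy assumption B3 of \cite{vK} is not needed.
\item For every $\theta\in(\frac14,1)$ the choice $\nu=\frac{1+2\theta}{4-4\theta}$ gives $\eta=\min\{\frac{4\theta-1}{2-2\theta},\frac14\}$. This exceeds the exponents of \cite{vK}, which are at most $\frac{4\theta-1}{3-4\theta}$. For $\theta\ge\frac12$, $\eta>0$ just means $\eps^2/\mu\to0$, the admissibility condition of \cite{B19}.
\item In \cite{vK} the exponent also contains $\norm{V}_\infty^{1/2}+\norm{\dot V}_\infty$, and $C$ is stated to be independent of $V$. Appendix~\ref{app:V} proves this form for large $N$ and shows that it fails for fixed $N$.
\end{enumerate}
\end{rem}

\subsection{Outline of the Proofs}

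Every matrix element of $H-\sum_ih^\ph_i$ between different sectors is a matrix element of one quantity, the error $F$ in the potential felt by particle $1$ (Lemma~\ref{lem:offdiag}). Up to a one-particle term, $F$ is a centred empirical mean over the other particles. Its variance in a sector can be computed directly (Lemma~\ref{lem:lln}). For singular $v$ we first smooth $F$ on the length $\sqrt{k/N}$, which costs a multiple of the kinetic energy of the excited particles (Lemma~\ref{lem:J}). The matrix elements of $F$ also occur in the energy, whose diagonal part is bounded below because $v\ge0$. This returns the kinetic energy (Lemma~\ref{lem:energy}), and Gr\"onwall's inequality ends the proof.

\subsection{Notation Used for the Proofs}

Norms without index are $L^2$ norms or operator norms. Functions on $\Omega$ are extended by zero. From now on, $C$ and the constants in $\lesssim$ depend only on $\Oc$, $s$ and the fixed bounds on $w$ and $w^0$. We write $C_V$ if a constant depends on $V$ as well. Put $v^\ph=v*|\ph|^2$, regarded as a function on $\Omega$. In the Hartree case $U(x)=\int_\Omega w^0(x-x')|\ph(r')|^2\D r'$, so A and H\"older's inequality give
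\begin{equation}\label{eq:hartree}
 \norm{v^\ph}_\infty\lesssim1+\norm{\ph}_\infty^2,\qquad
 \norm{v^\ph-U}_\infty\le f(\eps)\big(1+\norm{\ph}_\infty^2\big).
\end{equation}
In all cases $|v|*|\ph|^2$ is bounded, and hence so is $|v_{12}|^{1/2}p_1$. The projections $p_j$ therefore preserve the form domain of $H$. All matrix elements and commutators below are meant as forms on this domain.

\section{Sectors and the Law of Large Numbers}\label{sec:sectors}

\begin{lem}\label{lem:sector}
Let $Q_0=p_1p_2$, $Q_1=p_1q_2+q_1p_2$ and $Q_2=q_1q_2$.
\begin{enumerate}
\item[(a)] $\norm{q_1\psi_k}=n(k)\norm{\psi_k}$ and $\norm{q_1q_2\psi_k}\le n(k)^2\norm{\psi_k}$.
\item[(b)] If $K$ acts on particles $1$ and $2$, then $\ip{\psi_k}{K\psi_k}=\sum_{j=0}^2\ip{Q_j\psi_k}{KQ_j\psi_k}$.
\item[(c)] If $B$ is a one-particle operator, then $|\ip{q_1\psi}{B_1p_1\psi}|\le\norm{B\ph}(\beta+N^{-1/2})$.
\end{enumerate}
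\end{lem}

\begin{proof}
(a) By symmetry, $N\norm{q_1\psi_k}^2=k\norm{\psi_k}^2$ and $N(N-1)\norm{q_1q_2\psi_k}^2=k(k-1)\norm{\psi_k}^2$.

(b) The operator $q_3+\dots+q_N$ commutes with $K$ and equals $k-j$ on $Q_j\psi_k$.

(c) As $q_1B_1p_1$ raises $\cN$ by one, the left side is at most $\norm{B\ph}\sum_kn(k+1)\norm{\psi_{k+1}}\norm{\psi_k}$. Now use $2ab\le a^2+b^2$ and $n(k+1)\le n(k)+N^{-1/2}$.
\end{proof}

Let $W=H-\sum_ih_i^\ph$. This is a multiplication operator, and the terms in it that depend on $r_1$ add up to
\begin{equation}\label{eq:F}
 F=\frac1N\sum_{j=2}^N\big(v_{1j}-v^\ph(r_1)\big)+\rho(r_1),\qquad
 \rho=(v^\ph-U)+(V^\eps-V^0)-\frac{v^\ph}{N}.
\end{equation}
From now on, sums over $k<l$ are restricted to $l\in\{k+1,k+2\}$. Define
\[
 J_{lk}=\ip{q_1\psi_l}{Fp_1\psi_k},\qquad J=\sum_{k<l}\frac{|J_{lk}|}{n(l)}.
\]

\begin{lem}\label{lem:offdiag}
For $l>k$ we have $\ip{\psi_l}{W\psi_k}=\frac{N}{l-k}J_{lk}$, and this vanishes if $l>k+2$. Moreover,
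\[
 |\dot\alpha|\le2\sum_{k<l}|J_{lk}|,\qquad |\dot\beta|\le2J.
\]
\end{lem}

\begin{proof}
By symmetry,
\[
 (l-k)\ip{\psi_l}{W\psi_k}=\ip{\psi_l}{[\cN,W]\psi_k}=N\ip{\psi_l}{(q_1Fp_1-p_1Fq_1)\psi_k}.
\]
Each term of $F$ changes $q_2+\dots+q_N$ by at most one. This operator equals $l$ on $p_1\psi_l$ and $k-1$ on $q_1\psi_k$, so $p_1Fq_1$ does not contribute. In the same way $J_{lk}=0$ for $l>k+2$.

Since $\im\partial_tp=[h^\ph,p]$, we have for every weight $m$
\[
 \frac{\mathrm d}{\mathrm dt}\sum_km(k)\norm{\psi_k}^2=\im\ip{\psi}{[W,m(\cN)]\psi}
 =\im\sum_{k,l}\big(m(k)-m(l)\big)\ip{\psi_l}{W\psi_k}.
\]
Take $m=n^2$ and $m=n$, and note that $n(l)-n(k)\le\frac{l-k}{N\,n(l)}$.
\end{proof}

In the next lemma we write $p_1\psi_k=\ph(r_1)\xi_k(r_2,\dots,r_N)$, and we identify $L^2(\Omega)$-valued functions of $r_2,\dots,r_N$ with functions of $r_1,\dots,r_N$.

\begin{lem}[Law of large numbers]\label{lem:lln}
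Let $A:\Omega\to L^2(\Omega)$ be measurable with
\[
 \sup_r\norm{A(r)}\le M,\qquad \int|\ip{u}{A(r)}|^2|\ph(r)|^2\D r\le\Lambda^2\norm{u}^2\quad\text{for all }u\in L^2(\Omega).
\]
Then $X=\frac1N\sum_{j=2}^N\big(A(r_j)-\int A|\ph|^2\big)$ satisfies
\[
 \norm{X\xi_k}\le2\big(\Lambda\,n(k)+M\,n(k)^2+MN^{-1/2}\big)\norm{\psi_k}.
\]
\end{lem}

\begin{proof}
Centring $A$ does not increase $\Lambda$ and at most doubles $M$. So let $\int A|\ph|^2=0$ and $\norm{A}\le2M$, and put $K(r_1,r_2)=\ip{A(r_1)}{A(r_2)}$. We have $|\xi_k|^2\le\int|\psi_k|^2\D r_1$. Expanding the square and using symmetry, we get
\[
 \norm{X\xi_k}^2\le\int\norm{X}_{L^2(\Omega)}^2|\psi_k|^2\le\frac{4M^2}{N}\norm{\psi_k}^2+|\ip{\psi_k}{K\psi_k}|.
\]
Since $A$ is centred, $p_1Kp_1=p_2Kp_2=0$. By Lemma~\ref{lem:sector}(b), only the blocks $q_2(p_1Kp_2)q_1$, $q_1(p_2Kp_1)q_2$ and $Q_2KQ_2$ contribute to the last term. The second hypothesis gives $\norm{\int A\ph\bar u}\le\Lambda\norm{u}$, and so
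\[
 |\ip{\ph\otimes u'}{K(u\otimes\ph)}|=\Big|\Big\langle\int A\ph\,\overline{u},\int A\ph\,\overline{u'}\Big\rangle\Big|\le\Lambda^2\norm{u}\norm{u'}.
\]
Thus $\norm{p_1Kp_2}\le\Lambda^2$, and likewise $\norm{p_2Kp_1}\le\Lambda^2$. With $|K|\le4M^2$ and Lemma~\ref{lem:sector}(a) we find $|\ip{\psi_k}{K\psi_k}|\le\big(2\Lambda^2n(k)^2+4M^2n(k)^4\big)\norm{\psi_k}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
So far we used only $\im\partial_tp=[h^\ph,p]$, which holds for every eigenfunction $\chi$. Apply Lemma~\ref{lem:lln} to $A(r)=v(\cdot-r)\ph$, with $\Lambda=M\lesssim1+\norm{\ph}_\infty$. By \eqref{eq:F}, $Fp_1\psi_k=X\xi_k+\rho(r_1)p_1\psi_k$, so
\[
 |J_{lk}|\lesssim n(l)\norm{\psi_l}\big(M\,n(l)+\norm{\rho}_\infty\big)\norm{\psi_k}.
\]
Summing and using \eqref{eq:hartree} gives $|\dot\alpha|\lesssim(1+\norm{\ph}_\infty^2)(\alpha+f(\eps)+N^{-1})$. Gr\"onwall's inequality yields the claim.
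\end{proof}

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:3}}\label{sec:proof}

Now $v\ge0$. For a length $\lambda\in(0,1]$ let $S=(1+\lambda^2h)^{1/2}$. The first lemma collects all that we need to know about the potentials.

\begin{lem}\label{lem:one}
For all $u\in H^1_0(\Omega)$, $r\in\Omega$ and $\lambda\in(0,1]$,
\begin{gather}
 1+\norm{v^\ph}_\infty+\norm{U}_\infty\le\Lambda,\qquad\norm{h\ph}\le\Lambda^2,\tag{H1}\label{H1}\\
 \int|u|\,v(\cdot-r)\,|\ph|\le M\norm{Su},\qquad M:=\Lambda\,\frac{\lambda^\sigma+\tau}{\lambda},\tag{H2}\label{H2}\\
 |\ip{u}{(v^\ph-U)\ph}|+|\ip{u}{(V^\eps-V^0)\ph}|\le\delta\norm{u}+\delta_\perp\norm{h_\perp^{1/2}u}.\tag{H3}\label{H3}
\end{gather}
The parameters, which satisfy $\sigma,\tau\in[0,1]$, are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccccc}
 &\Lambda&\sigma&\tau&\delta&\delta_\perp\\ \hline
 \text{Hartree}&C\norm{\Phi}_{H^2}&\frac{5s-6}{2s}&0&\Lambda f(\eps)&0\\
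 \text{NLS}&C\norm{\Phi}_{H^2}^{1/2}&\frac12&\eps\mu^{-1/2}&C\frac{\mu^2}{\eps^2}\norm{\Delta|\ph|^2}\norm{\ph}_\infty+C_V\eps&\Lambda\eps
\end{array}
\]
\end{lem}

Let $T_k=\norm{h_1^{1/2}q_1\psi_k}^2$. Then $T=\sum_kT_k<\infty$ is the kinetic energy of the excited particles, divided by $N$. The next two lemmas bound $J$ and $T$ in terms of each other.

\begin{lem}\label{lem:J}
With $\kappa=N^{-\sigma/2}+\tau$ and $R=\Lambda^2(\beta+\kappa)+\delta+N\delta_\perp^2$, we have $J\le\frac14T+CR$.
\end{lem}

\begin{lem}[Energy Lemma]\label{lem:energy}
$T\le E^\psi-E^\ph+2J+\delta+C(\Lambda^2+\norm{V}_\infty)(\beta+N^{-1/2})$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:2} and~\ref{thm:3}]
Insert Lemma~\ref{lem:energy} into Lemma~\ref{lem:J} and absorb $\frac12J$ on the left. By Lemma~\ref{lem:offdiag},
\begin{equation}\label{eq:master}
 |\dot\beta|\le2J\le E^\psi-E^\ph+C(1+\norm{V}_\infty)R.
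\end{equation}
In the Hartree case the energies are constant, $\sigma/2=\eta$, and $R\lesssim\dot g\,(\beta+f(\eps)+N^{-\eta})$. Since $\dot g\ge1$, Gr\"onwall's inequality gives Theorem~\ref{thm:2}.

In the NLS case $\mu=N^{-\theta(1+2\nu)}$. By the definition of $\eta$, each of $N^{-1/4}$, $N\eps^2$, $\mu^2/\eps^2$ and $\eps\mu^{-1/2}$ is at most $N^{-\eta}$, and so is $\eps$. Hence $R\le C_V\,\dot g\,(\beta+N^{-\eta})$. To bound the change of the energies, insert $p_1+q_1$ on both sides of $\dot V_1^\eps$ in \eqref{eq:Edot}. Lemma~\ref{lem:sector}(a),(c) and $\norm{\dot V^\eps-\dot V^0}_\infty\le C_V\eps$ give
\begin{equation}\label{eq:dE}
 |\dot E^\psi-\dot E^\ph|\le4\norm{\dot V}_\infty(\beta+N^{-1/2})+C_V\eps.
\end{equation}
So the locally Lipschitz function $\tilde\beta$ satisfies $\partial_t\tilde\beta\le C_V\,\dot g\,(\tilde\beta+N^{-\eta})$ almost everywhere, and Theorem~\ref{thm:3} follows.
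\end{proof}

\subsection*{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
By \eqref{H2} there is $A(r)\in L^2(\Omega)$ with $\norm{A(r)}\le M$ and
\[
 \ip{Su}{A(r)}=\big(v*(\bar u\ph)\big)(r)\qquad\text{for all }u\in H_0^1(\Omega).
\]
In other words, $A(r)=S^{-1}(v(\cdot-r)\ph)$. Since $|v*(\bar u\ph)|^2\le v^\ph\,(v*|u|^2)$, \eqref{H1} gives
\[
 \int|\ip{Su}{A(r)}|^2|\ph(r)|^2\D r\le\Lambda\int|u|^2v^\ph\le\Lambda^2\norm{Su}^2.
\]
Thus Lemma~\ref{lem:lln} applies. The mean of $A$ is $S^{-1}(v^\ph\ph)$, so \eqref{eq:F} becomes
\[
 J_{lk}=\ip{S_1q_1\psi_l}{X\xi_k}+\ip{q_1\psi_l}{\rho(r_1)p_1\psi_k}.
\]
Write $n=n(l)$, so that $n\ge n(k)$ and $n\ge N^{-1/2}$. In the first term use Lemma~\ref{lem:lln} and $\norm{S_1q_1\psi_l}\le n\norm{\psi_l}+\lambda\sqrt{T_l}$. In the second use \eqref{H3} in the variable $r_1$, together with $h_\perp\le h$ and $\norm{v^\ph}_\infty/N\le\Lambda n$. With $Y=\Lambda n+M(n^2+N^{-1/2})$ we obtain
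\begin{equation}\label{eq:key}
 \frac{|J_{lk}|}{n}\lesssim\Big[(Y+\delta)\norm{\psi_l}+\Big(\frac\lambda nY+\sqrt N\delta_\perp\Big)\sqrt{T_l}\Big]\norm{\psi_k}.
\end{equation}
This holds for every $\lambda\in(0,1]$, and we choose $\lambda=n$. Then
\[
 Y=\Lambda\big[n+(n^\sigma+\tau)n+(n^{\sigma-1}+\tau n^{-1})N^{-1/2}\big]\le\Lambda(3n+\kappa).
\]
In terms of $\omega_l=n(l)+\kappa\le3$, this implies
\begin{equation}\label{eq:Y}
 Y\lesssim\Lambda\omega_l,\qquad\frac\lambda nY\lesssim\Lambda\sqrt{\omega_l}.
\end{equation}
Since $\kappa\ge N^{-1/2}$ and $l\le k+2$, we have $\omega_l\lesssim\omega_k$. Also $\sum_k\omega_k\norm{\psi_k}^2=\beta+\kappa$. Summing \eqref{eq:key} with the Cauchy--Schwarz inequality therefore gives
\[
 J\lesssim\Lambda(\beta+\kappa)+\delta+\sqrt T\big(\Lambda\sqrt{\beta+\kappa}+\sqrt N\delta_\perp\big)\lesssim R+\sqrt{TR}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
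Split $E^\psi=\frac1N\sum_{k,l}\ip{\psi_l}{H\psi_k}$ into the terms with $k\ne l$ and those with $k=l$.

For $k\ne l$ write $H=W+\sum_ih_i^\ph$. By Lemma~\ref{lem:offdiag}, $W$ contributes at least $-2J$. The one-particle part contributes $2\operatorname{Re}\ip{q_1\psi}{h_1^\ph p_1\psi}$. By Lemma~\ref{lem:sector}(c) and \eqref{H1}, this is at least $-C(\Lambda^2+\norm{V}_\infty)(\beta+N^{-1/2})$.

For $k=l$, Lemma~\ref{lem:sector}(a),(b), $v\ge0$ and $Q_0\ge1-q_1-q_2$ give
\begin{align*}
 \ip{\psi_k}{(h+V^\eps)_1\psi_k}&\ge T_k+\Big[\big(1-\tfrac kN\big)\ip{\ph}{(h+V^\eps)\ph}-\tfrac kN\norm{V}_\infty\Big]\norm{\psi_k}^2,\\
 \ip{\psi_k}{v_{12}\psi_k}&\ge\ip{Q_0\psi_k}{v_{12}Q_0\psi_k}\ge\big(1-\tfrac{2k}N\big)\ip{\ph}{v^\ph\ph}\norm{\psi_k}^2.
\end{align*}
Add $\frac{N-1}{2N}$ times the second line to the first and sum over $k$. By \eqref{H1}, the diagonal terms contribute at least
\[
 T+\ip{\ph}{(h+V^\eps+\tfrac12v^\ph)\ph}-C(\Lambda^2+\norm{V}_\infty)(\alpha+N^{-1}).
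\]
The middle term is at least $E^\ph-\delta$, by \eqref{H3} with $u=\ph$ and $h_\perp\ph=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
In both cases $\norm{h\ph}=\norm{\Delta\Phi}$.

\emph{Hartree case.} For $d\le2$ and $\norm{\Phi}=1$, Agmon's inequality reads $\norm{\Phi}_\infty^2\lesssim\norm{\Phi}_{H^2}$. So \eqref{H1} and \eqref{H3} follow from \eqref{eq:hartree}. The exponent dual to $s$ satisfies $\frac1{s'}=\frac\sigma2+\frac{1-\sigma}6$, and $\norm{\nabla u}^2\le\norm{h^{1/2}u}^2+E_0\norm{u}^2$. The inequalities of H\"older and Sobolev then give
\[
 \norm{u}_{s'}\lesssim\norm{u}^\sigma\norm{\nabla u}^{1-\sigma}\lesssim\lambda^{\sigma-1}\norm{Su}.
\]
This proves \eqref{H2}, whose left side is at most $\norm{v_s}_s\norm{\ph}_\infty\norm{u}_{s'}+\norm{v_\infty}_\infty\norm{u}$.

\emph{NLS case.} Scaling gives $\norm{v}_1=\norm{w}_1$ and $\norm{v}_{6/5}=\eps^{1/3}\mu^{-1/2}\norm{w}_{6/5}$. In one dimension $\norm{\Phi}_\infty^2\le\norm{\Phi'}\le\norm{\Phi''}^{1/2}$, and \eqref{H1} follows.

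Write $u=u_\parallel(x)\chi(y)+u_\perp$, where $u_\perp(x,\cdot)$ is orthogonal to $\chi$. The gap $E_1>E_0$ implies
\begin{equation}\label{eq:gap}
 \norm{u_\perp}+\norm{\nabla_yu_\perp}\lesssim\eps\norm{h_\perp^{1/2}u}.
\end{equation}
The Sobolev inequalities on $\R$ and on $\R^3$, the latter optimised over dilations of $y$, give
\[
 \norm{u_\parallel}_\infty\le\norm{u}^{1/2}\norm{\partial_xu}^{1/2}\le\lambda^{-1/2}\norm{Su},\qquad
 \norm{u_\perp}_6\lesssim\norm{\partial_xu}^{1/3}\norm{\nabla_yu_\perp}^{2/3}\lesssim\eps^{2/3}\lambda^{-1}\norm{Su}.
\]
The left side of \eqref{H2} is at most $\norm{\ph}_\infty\big(\norm{v}_1\norm{u_\parallel\chi}_\infty+\norm{v}_{6/5}\norm{u_\perp}_6\big)$, so \eqref{H2} holds.

For \eqref{H3}, note that $\norm{V^\eps-V^0}_\infty\le C_V\eps$ and
\[
 (v^\ph-U)\ph=\big(v^\ph-\norm{w}_1|\ph|^2\big)\ph+|\Phi|^2\Phi\,\big(\norm{w}_1\chi^2-b\big)\chi.
\]
The function $v$ is even and supported in $|r|\lesssim\mu/\eps$. Its Fourier transform therefore satisfies $|\hat v(\xi)-\norm{w}_1|\lesssim(\mu/\eps)^2|\xi|^2$. Moreover $|\ph|^2\in H^2(\R^3)$, because $\chi^2$ and $\nabla\chi^2$ vanish on $\partial\Oc$. By Plancherel's theorem, the first summand has norm at most $C(\mu/\eps)^2\norm{\Delta|\ph|^2}\norm{\ph}_\infty$. The second summand has norm at most $C\norm{\Phi}_\infty^2$, and it is orthogonal to $\chi$ for every $x$ by the definition of $b$. It thus pairs only with $u_\perp$, and \eqref{eq:gap} completes the proof.
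\end{proof}

\appendix

\section{Other Choices of the Smoothing Length}

\subsection{A Better Rate in Theorem~\ref{thm:2}}

Appendix~C of \cite{vK} improves the exponent in Theorem~\ref{thm:2} to $\frac{5s-6}{7s-6}=\frac{\sigma}{1+\sigma}$. To recover this, put $\lambda_0=N^{-1/(2+2\sigma)}$, redefine $\kappa=\lambda_0^{2\sigma}=N^{-\sigma/(1+\sigma)}$, and take $\lambda=\max\{n,\lambda_0\}$ in \eqref{eq:key}. Then
\[
 Y\le\Lambda\big(2n+\lambda_0^{\sigma-1}N^{-1/2}\big)=\Lambda(2n+\kappa).
\]
For $n<\lambda_0$ this gives $\frac\lambda nY\le\Lambda(2\lambda_0+\lambda_0^\sigma)\le3\Lambda\sqrt\kappa$. So \eqref{eq:Y} holds with the new $\kappa$, and the rest of the proof is unchanged.

\subsection{The Dependence on $V$ in Theorem~\ref{thm:3}}\label{app:V}

Let $c=(1+\norm{V(t)}_\infty)^{-1/2}$, and let $N$ be so large that $\tau^2\le c$ for all $t$. Redefine $\kappa=N^{-1/4}+c^{-1/2}\tau$ and take $\lambda=cn$ in \eqref{eq:key}. Then $Y\lesssim c^{-1/2}\Lambda\omega_l$ and $\frac\lambda nY\lesssim c^{1/2}\Lambda\sqrt{\omega_l}$. The same summation as before gives
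\[
 J\le\tfrac c4T+C\big[(\Lambda^2+c^{-1})(\beta+\kappa)+\delta+c^{-1}N\delta_\perp^2\big].
\]
Insert Lemma~\ref{lem:energy} and use $c\norm{V}_\infty\le c^{-1}\le1+\norm{V}_\infty^{1/2}$. Together with \eqref{eq:dE} this yields
\[
 \partial_t\tilde\beta\le\big(\dot g+\norm{V}_\infty^{1/2}+\norm{\dot V}_\infty\big)\big(C\tilde\beta+C_VN^{-\eta}\big).
\]
For every $\eta'<\eta$ and large $N$ we have $C_VN^{-\eta}\le CN^{-\eta'}$. Gr\"onwall's inequality then gives the bound of \cite{vK}, with exponent $\eta'$ and a constant independent of $V$.

This form of the bound fails for fixed $N$ and $\eps$. Let $\psi(0)=\ph(0)^{\otimes N}$ and $V=a\zeta$. Here $\zeta\in C_c^\infty(\R^4)$ satisfies $|\zeta|\le1$, vanishes at $y=0$, is constant in time near $t=0$, and $\zeta^\eps\ph(0)$ is nonzero and orthogonal to $\ph(0)$. Then $\Phi$ and $\tilde\beta(0)$ do not depend on $a$. As $a\to\infty$, $\psi(1/a)$ converges to $(\E^{-\im\zeta^\eps}\ph(0))^{\otimes N}$, so $\tilde\beta(1/a)-\tilde\beta(0)$ has a positive limit. But $\int_0^{1/a}(\dot g+\norm{V}_\infty^{1/2}+\norm{\dot V}_\infty)\D t$ tends to zero.

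\end{document}
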